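\documentclass[a4paper,11pt]{amsart}

\title[An asymptotic formula for the number of Egyptian fractions]{An asymptotic formula for the number of Egyptian fractions, and the size of their denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\lcm}{lcm}

\allowdisplaybreaks[4]

\begin{document}

\begin{abstract}
Let $E_N$ be the set of rational numbers that are sums of distinct unit fractions with
denominators at most $N$. Earlier work estimates the logarithm of $|E_N|$. We prove an asymptotic
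formula for $|E_N|$ itself, namely
\[
|E_N|\sim \ln N\cdot\lcm\{1,\dots,N\}\prod_{p\leq N}\frac{|E_{m_p}\bmod p|}{p},
\]
where $m_p$ is the leading digit of $N$ in base $p$. A refined main term, computable in time
polynomial in $N$, has relative error $O((\ln N)^3/\sqrt N)$. The formula comes from a
local--global principle that describes $E_N$ exactly, except near its two ends.\\
We also determine asymptotically, for almost all fractions $a/b$, the least $N$ such that
$a/b\in E_N$. For almost all primes $p$, we determine within a factor $2+o(1)$ the least $N$ such
that $E_N$ contains every proper fraction $a/p$.
\end{abstract}

\maketitle

\section{Introduction}

A rational number written as a sum of reciprocals of distinct positive integers is called an
\emph{Egyptian fraction}. Much of the work on these sums asks what can be represented when the
denominators are bounded by some $N$. Martin~\cite{Martin} showed that a fixed positive rational
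has representations using a positive proportion of the integers up to $N$. Conlon et
al.~\cite{Conlon} and Liu and Sawhney~\cite{LiuSawhney} found the exponential growth rate of the
number of representations of $1$. With
\[
H_N:=\sum_{n\leq N}\frac1n,\qquad \beta_N:=\frac{(\ln\ln N)^2}{\ln N},
\]
Croot~\cite{Croot} proved that every positive integer up to $H_N-(9/2+o(1))\beta_N$ has a
representation. See~\cite{BloomElsholtz} for a survey.

The subject of this paper is the whole set of representable numbers,
\[
E_N:=\Big\{\sum_{n\in A}\frac1n\colon A\subseteq\{1,\dots,N\}\Big\}.
\]
Its size was first studied by Bleicher and Erd\H{o}s~\cite{BE1,BE3}, and the question is repeated
by Erd\H{o}s and Graham~\cite[p.~43]{ErdosGraham}. Writing $\ln_k$ for the $k$-fold logarithm, the
bounds of Bleicher and Erd\H{o}s give $\ln|E_N|=(\ln_3N)^{1+o(1)}N/\ln N$. Bettin, Greni\'e,
Molteni and Sanna~\cite[Th.~1]{BGMS} sharpened the lower bound to
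\begin{equation}\label{eq:BGMS}
\ln|E_N|\geq \ln 2\,\Big(2-\frac{3}{\ln_kN}\Big)\frac{N}{\ln N}\prod_{j=3}^k\ln_jN
\qquad (k\geq4,\ \ln_kN\geq 3/2),
\end{equation}
and computed $|E_N|$ for $N\leq154$. We understand that a matching upper bound and finer estimates
for $\ln|E_N|$ have since been announced in connection with Problem~320 of~\cite{Problems}. All
these estimates concern the logarithm, and they leave $|E_N|$ undetermined by an unbounded factor.

We give an asymptotic formula for $|E_N|$ itself. For a prime $p\leq N$, let $p^{k_p}$ be the
largest power of $p$ not exceeding $N$, and let $m_p:=\lfloor N/p^{k_p}\rfloor$ be the leading
digit of $N$ in base $p$. For $0\leq m<p$ the elements of $E_m$ can be reduced modulo $p$. Let
$\rho(m,p)$ be the number of residue classes that $E_m$ meets, and let $\mu(m,p)$ be the average,
over these classes, of the least element of $E_m$ in the class. Put
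\[
P_N:=\prod_{p\leq N}p^{k_p-1}\rho(m_p,p),\qquad
\lambda_N:=H_N-2\sum_{\sqrt N<p\leq N}\frac{\mu(m_p,p)}{p}.
\]

\begin{theorem}\label{thm:count}
As $N\to\infty$, we have
\[
|E_N|=\Big(\lambda_N+O\Big(\frac{(\ln N)^4}{\sqrt N}\Big)\Big)P_N,
\qquad
\lambda_N=\ln N+\gamma-\Big(\frac12+o(1)\Big)\beta_N,
\]
where $\gamma$ is Euler's constant. In particular, $|E_N|\sim P_N\ln N$.
\end{theorem}

Behind this formula is a description of the elements of $E_N$. Call a rational number $x$
\emph{$N$-admissible} if its denominator divides $\lcm\{1,\dots,N\}$ and, for every prime
$p\leq N$, the number $p^{k_p}x$ is congruent modulo $p$ to an element of $E_{m_p}$. By the Chinese
remainder theorem, the $N$-admissible numbers form exactly $P_N$ classes modulo $1$.

\begin{theorem}\label{thm:local}
Let $\eps>0$ and let $N$ be large in terms of $\eps$. A rational number $x$ with
\[
(\tfrac12+\eps)\beta_N\leq x\leq H_N-(\tfrac12+\eps)\beta_N
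\]
belongs to $E_N$ if and only if it is $N$-admissible. The constant $\frac12$ cannot be decreased.
In particular, for all large $N$ the elements of $E_N$ have exactly $P_N$ distinct fractional
parts.
\end{theorem}

Bleicher and Erd\H{o}s were led to $|E_N|$ by the problem of how large the denominators of an
Egyptian fraction have to be~\cite{BE2,BE3}. Let $D(x)$ be the least $N$ such that $x\in E_N$, and
let $D^*(b):=\max_{0<a<b}D(a/b)$. For real $X>1$, let
\[
M(X):=\min\{m\colon |E_m|\geq X\}.
\]
Their counting argument gives $D^*(p)\geq pM(p)$ for large primes $p$, whence
$D^*(p)\geq p\ln p\,(\ln_2p)^{1-o(1)}$. In the other direction, improving on Yokota~\cite{Yokota},
Liu and Sawhney~\cite{LiuSawhney} proved that $D^*(b)\leq b\ln b\,(\ln_2b)^3(\ln_3b)^{O(1)}$. We
show that the counting argument gives the right order of $D^*(p)$ for almost all primes, and the
right asymptotic size of $D(a/p)$ for almost all fractions.

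\begin{theorem}\label{thm:denom}
There is a set $\PP$ of primes, of relative density $1$, such that the following hold as
$p\to\infty$ in $\PP$.
\begin{enumerate}
\item[(i)] $D(a/p)=(1+o(1))\,pM(p)$ for all but $o(p)$ integers $a$ with $0<a<p$.
\item[(ii)] $pM(p)\leq D^*(p)\leq(2+o(1))\,pM(p)$.
\end{enumerate}
In particular, for $p\in\PP$ we have
\[
D^*(p)\asymp\frac{p\,\ln p\,\ln_2p}{\ln_4p\,\ln_5p\cdots},
\]
where the product in the denominator continues as long as its factors are at least $1$.
\end{theorem}

Part (i) extends to arbitrary denominators, and gives the normal order of $D$.

\begin{corollary}\label{cor:normal}
Let $\eps>0$. As $B\to\infty$, all but $o(B^2)$ of the reduced fractions $a/b$ with $0<a<b\leq B$
satisfy $|D(a/b)-pM(p)|\leq\eps\,pM(p)$, where $p$ is the largest prime factor of $b$.
\end{corollary}

We have not been able to remove the exceptional primes in Theorem~\ref{thm:denom}, nor the factor
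$2$ in part (ii).

For Theorems~\ref{thm:count} and~\ref{thm:local} we first show that the denominators without large
prime power factors produce an almost complete arithmetic progression (Lemma~\ref{lem:smooth}).
This step uses the Fourier method of Croot~\cite{Croot2} and Bloom~\cite{Bloom}, and the device of
auxiliary primes in Lemma~\ref{lem:inverse} is that of Liu and Sawhney~\cite[\S3]{LiuSawhney}. The
large prime powers are then removed one at a time, as in~\cite{Croot,Martin}. The new point is that
this can be done for every admissible number, at a total cost within $O((\ln N)^4/\sqrt N)$ of the
least possible one (Lemma~\ref{lem:criterion}).

Theorem~\ref{thm:denom} needs a different idea, because for $m\asymp M(p)$ that progression in
$E_m$ has only $p^{o(1)}$ terms. We use the denominators with a large prime factor to cover a
proportion $(\ln p)^{-O(1)}$ of the classes modulo $p$, and the other denominators to reach the
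remaining classes. A prime $p$ for which the second step fails is determined by a list of small
residues, and there are too few such lists to account for a positive proportion of the primes
(Lemma~\ref{lem:mixing}).
\medskip

It was observed in~\cite{BGMS} that the quotient $|E_N|/|E_{N-1}|$ is usually equal to $2$ or close
to $1$. The proof of~\eqref{eq:BGMS} rests on a sufficient condition for the value $2$,
see~\cite[Lemma~4]{BGMS}. Our results account for all the values of the quotient, and show that
this condition is also necessary for large $N$. Call $N$ \emph{special} if $N=mp^k$ with $p$ prime,
$k\geq1$ and $1\leq m<p$. Such a representation is unique, since $p^k>\sqrt N$.

\begin{corollary}\label{cor:ratio}
Let $\sigma_N:=\rho(m,p)/\rho(m-1,p)$ if $N=mp^k$ is special, and $\sigma_N:=1$ otherwise. Then
\[
\frac{|E_N|}{|E_{N-1}|}=\sigma_N+O\Big(\frac{(\ln N)^3}{\sqrt N}\Big).
\]
Moreover, for all large $N$ we have $|E_N|=2|E_{N-1}|$ if and only if $\sigma_N=2$.
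\end{corollary}

Table~\ref{tab:ratio} compares Corollary~\ref{cor:ratio} with the exact values in~\cite{BGMS}. In
Section~\ref{sec:computation} we explain how to evaluate the main term of Theorem~\ref{thm:count}.

\begin{table}[ht]
\centering
\begin{tabular}{r|cccccc}
\toprule
$N$ & 115 & 138 & 145 & 147 & 148 & 154\\
\midrule
$|E_N|/|E_{N-1}|$ & 1.318 & 1.101 & 1.505 & 1.751 & 2 & 1.002\\
$\sigma_N$ & 21/16 & 23/21 & 3/2 & 7/4 & 2 & 1\\
\bottomrule
\end{tabular}
\medskip
\caption{Some quotients and their predicted values.}
\label{tab:ratio}
\end{table}

\section*{Notation}
The letters $p$ and $\ell$ denote primes. For a finite set $A$ of positive integers we put
$H(A):=\sum_{n\in A}1/n$ and $E(A):=\{H(A')\colon A'\subseteq A\}$, and we set $E_0:=\{0\}$. For
real $y\geq1$, let $d_y$ be the least common multiple of the positive integers up to $y$, so that
$d_y=e^{(1+o(1))y}$. A rational is \emph{$p$-integral} if its denominator is prime to $p$, and
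congruences modulo $p$ are between $p$-integral numbers. We write $\|t\|$ for the distance from $t$
to $\Z$, and $\ee(t):=e^{2\pi it}$. We use freely the estimates of Mertens and the prime number
theorem with its classical error term.

\section{Proof of Theorems~\ref{thm:count} and~\ref{thm:local}}

In this section $N$ is sufficiently large and implied constants are absolute. Let $y$ be a real
number with
\begin{equation}\label{eq:y}
\sqrt N\leq y\leq N/(\ln N)^5,
\end{equation}
and put
\[
Q:=d_y,\qquad S:=\{n\leq N\colon n\mid Q\},\qquad S_0:=S\cap(N/4,N].
\]
Let $q_p$ be the largest power of $p$ dividing $Q$. If $p\leq y$, then $q_p^2\geq pq_p>y$, so that
$N^{1/4}<q_p\leq y$.

\begin{lemma}\label{lem:density}
Let $p$ be a prime and let $X\leq N/2$ be larger than a suitable absolute constant. Then at least
$X/7$ integers in $(X,2X]$ divide $Q$ and are prime to $p$.
\end{lemma}
\begin{proof}
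There are $(1-1/p)X+O(1)$ integers prime to $p$ in $(X,2X]$. Those not dividing $Q$ are multiples
of a prime power $q\in(\sqrt N,2X]$, so their number is at most
\[
\sum_{\sqrt N<q\leq 2X}\Big(\Big(1-\frac1p\Big)\frac Xq+O(1)\Big)
\leq\Big(1-\frac1p\Big)(\ln2+o(1))X+O\Big(\frac X{\ln X}\Big).
\]
It remains to note that $(1-\ln2)/2>1/7$.
\end{proof}

In particular, $|S_0|\geq N/14$ and $1/14\leq H(S_0)\leq2$. For real $t$, define
\[
W(t):=\sum_{n\in S_0}\Big\|\frac tn\Big\|^2.
\]
If $|t|\leq N/8$, then $\|t/n\|=|t|/n$ for all $n\in S_0$. Hence
\begin{equation}\label{eq:smallt}
W(t)\geq\frac{t^2}{14N}\qquad\text{for }|t|\leq N/8.
\end{equation}
The next lemma deals with large $t$.

\begin{lemma}\label{lem:inverse}
There is an absolute constant $c>0$ with the following property. For every integer $t$ there is an
integer $h$ with $|h|\leq N/10$ such that
\[
W(t)\geq\frac{c\,\nu N}{y(\ln N)^3},\qquad\text{where }\nu:=|\{p\leq y\colon q_p\nmid t-h\}|.
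\]
\end{lemma}
\begin{proof}
Let $L:=30\ln N$, let $\LL$ be the set of primes in $(L,2L]$, and let $J:=|\LL|\sim L/\ln L$. A
nonzero integer of absolute value at most $N$ has at most $\ln N/\ln L\leq J/20$ prime factors in
$\LL$.

Consider the divisors $s$ of $Q$ in the interval $(N/(4L),N/(2L)]$. For each of them, let
$h_s\in(-s/2,s/2]$ be the residue of $t$ modulo $s$. Call $s$ \emph{good} if at least $3J/4$ primes
of $\LL$ divide $t-h_s$, and \emph{bad} otherwise. If $s$ and $s'$ are good, then $h_s-h_{s'}$ is
divisible by at least $J/2$ primes of $\LL$, so it is zero. Let $h$ be the common value of $h_s$
for the good $s$, with $h:=0$ if there are none.

Suppose that $s$ is bad. Then at least $J/4-J/20=J/5$ primes $\ell\in\LL$ divide neither $t-h_s$
nor $s$. For such an $\ell$, the integer $n:=s\ell$ lies in $S_0$ and
\[
\Big\|\frac tn\Big\|\geq\frac1{2\ell}\geq\frac1{4L}.
\]
Indeed, otherwise $t$ would be congruent modulo $s\ell$ to an integer of absolute value less than
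$s/2$. This integer would be $h_s$, and $\ell$ would divide $t-h_s$. Each $n$ arises from at most
$J/20$ pairs $(s,\ell)$. Therefore, if $b$ is the number of bad $s$, then $W(t)\geq b/(4L^2)$.

If $q_p\nmid t-h$, then every $s$ divisible by $q_p$ is bad. By Lemma~\ref{lem:density} with
$X=N/(4Lq_p)$, there are at least $N/(28Ly)$ such $s$. Each $s$ is divisible by $q_p$ for at most
three primes $p\leq y$. Thus $b\geq\nu N/(84Ly)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:smooth}
There is an absolute constant $C\geq1$ such that $E(S)$ contains every multiple of $1/Q$ in the
interval $[\eta,H(S)-\eta]$, where $\eta:=Cy(\ln N)^4/N$.
\end{lemma}
\begin{proof}
Take $C:=\max\{1,4/c\}$, and note that $\eta=o(1)$ by~\eqref{eq:y}. We first prove the claim with
$S_0$ in place of $S$. Let $x\in[\eta,H(S_0)-\eta]$ be a multiple of $1/Q$, and put
$\alpha:=x/H(S_0)$ and $\theta:=\alpha(1-\alpha)\geq\eta/4$. Form a random set $A\subseteq S_0$ by
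selecting each element independently with probability $\alpha$. Then $H(A)$ has mean $x$ and
variance $V:=\theta\sum_{n\in S_0}n^{-2}\asymp\theta/N$. Since $H(A)-x$ is a multiple of $1/Q$,
\begin{equation}\label{eq:inversion}
Q\,\mathbb P\big(H(A)=x\big)=\int_{-Q/2}^{Q/2}\varphi(t)\,\dd t,
\qquad\text{where }\varphi(t):=\mathbb E\,\ee\big(t(H(A)-x)\big).
\end{equation}
We have
\begin{equation}\label{eq:bernoulli}
|1-\alpha+\alpha\ee(u)|=\big(1-4\theta\sin^2\pi u\big)^{1/2}\leq\exp(-8\theta\|u\|^2),
\end{equation}
and so $|\varphi(t)|\leq\exp(-8\theta W(t))$. We split the integral into three ranges.

Let $T:=(\theta N)^{1/10}V^{-1/2}\asymp N(\theta N)^{-2/5}$, which is $o(N)$ since
$\theta N\geq\sqrt N$. The third absolute central moment of the indicator of $n\in A$ is at most
$\theta$. Hence, for $|t|\leq T$, Taylor's formula gives
\[
\varphi(t)=\exp\big(-2\pi^2Vt^2+O(\theta T^3/N^2)\big)=(1+o(1))\exp(-2\pi^2Vt^2).
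\]
This range contributes $(1+o(1))(2\pi V)^{-1/2}$ to the integral.

For $T<|t|\leq N/8$ we have $|\varphi(t)|\leq\exp(-\theta t^2/(2N))$ by~\eqref{eq:smallt}. This
range contributes $o(V^{-1/2})$.

Finally, if $t'$ is an integer nearest to $t$, then $W(t)\geq W(t')/2-1$. Since $Q$ is even, the
range $N/8<|t|\leq Q/2$ contributes at most a constant times
\[
\sum_{t\in\Z,\ N/10<|t|\leq Q/2}\exp(-4\theta W(t)).
\]
Attach $h$ and $\nu$ to each $t$ in this sum by Lemma~\ref{lem:inverse}. Then $0<|t-h|<Q$, so
$\nu\geq1$, and $4\theta W(t)\geq4\nu\ln N$. For a given $\nu$ there are at most $N$ choices for
$h$, and at most $N^\nu$ choices for the primes $p$ such that $q_p\nmid t-h$. After these choices,
$t-h$ is a multiple of a fixed integer not less than $Q/N^\nu$, which leaves at most $N^\nu+1$
choices for $t$. Hence the sum is $\ll\sum_{\nu\geq1}N^{1-2\nu}\ll1$.

Since $V^{-1/2}\gg\sqrt N$, the integral in~\eqref{eq:inversion} is positive, and $x\in E(S_0)$.

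We now adjoin the elements of $S\setminus S_0$ in decreasing order. If the claim holds for a set
$S'$, and if $n\in S\setminus S'$ satisfies $1/n\leq H(S')-2\eta$, then it holds for $S'\cup\{n\}$,
because the interval $[\eta,H(S')-\eta]$ meets its translate by $1/n$. For $n\geq20$ the condition
follows from $H(S')\geq1/14$. When we reach $n<20$, the set $S'$ contains all the integers in
$[20,\sqrt N]$, and the condition holds again.
\end{proof}

We next apply Lemma~\ref{lem:smooth} at a smaller scale, to find small representatives of the
residue classes modulo a prime. Put $K_N:=\lceil\ln N\,(\ln_2N)^6\rceil$.

\begin{lemma}\label{lem:cheap}
Let $p\leq N$ be a prime, let $1\leq m\leq N$ be an integer, and let
$I:=\{j\leq m\colon p\nmid j\}$.
\begin{enumerate}
\item[(a)] If $m\geq K_N$, then every class modulo $p$ contains some $r\in E(I)$ with
\[
r\ll(\ln m)^4\Big(\frac{\ln N}m+\frac1{\sqrt m}\Big).
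\]
\item[(b)] For every $m$, each class modulo $p$ that meets $E(I)$ contains some $r\in E(I)$ with
$r\ll(\ln N)^4/\sqrt m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with (a). If $m\geq2p$, then each nonzero class contains $1/j$ for some $j\in(m/2,m]$, and
the zero class contains $0$. Suppose that $m<2p$. The pair $(m,y')$ with
$y':=\max\{\sqrt m,3\ln N\}$ satisfies~\eqref{eq:y}, because $m\geq K_N$. In particular $y'<p$, so
$Q':=d_{y'}$ is prime to $p$. Also $Q'\geq N^2$. Let $\eta':=Cy'(\ln m)^4/m$, so that
$1/N\leq\eta'=o(1)$. By Lemma~\ref{lem:smooth}, the set $E(I)$ contains all the multiples of $1/Q'$
in $[\eta',2\eta']$. These include $p$ consecutive multiples, which represent all the classes
modulo $p$.

For $m\geq K_N$, part (b) follows from (a). For $m<K_N$, every $r\in E(I)$ satisfies
$r\leq2\sqrt m\leq2K_N/\sqrt m$.
\end{proof}

For the rest of the section we take $y=\sqrt N$, and ``admissible'' means ``$N$-admissible''. If
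$p>\sqrt N$, then $k_p=1$. For such a prime $p\leq N$ and an admissible $x$, let $r_p(x)$ be the
least element of $E_{m_p}$ congruent to $px$ modulo $p$, and put
\[
c_N(x):=\sum_{\sqrt N<p\leq N}\frac{r_p(x)}p.
\]
We make two remarks. First, the map $x\mapsto H_N-x$ preserves $E_N$. It also preserves
admissibility, since $p^{k_p}H_N\equiv H_{m_p}\pmod p$ and $E_{m_p}=H_{m_p}-E_{m_p}$. Second,
$p^{k_p}>\sqrt N\geq q_p$ for every $p\leq N$. Hence adding a multiple of $1/Q$ to $x$ changes
neither its admissibility nor the numbers $r_p(x)$.

\begin{lemma}\label{lem:criterion}
Every $x\in E_N$ is admissible and satisfies $x\geq c_N(x)$. Conversely, there is an absolute
constant $C_1$ such that $E_N$ contains every admissible $x$ with
\[
c_N(x)+C_1\frac{(\ln N)^4}{\sqrt N}\leq x\leq\frac{H_N}2.
\]
\end{lemma}
\begin{proof}
Let $x=H(A)$ with $A\subseteq\{1,\dots,N\}$. Then $p^{k_p}x$ is congruent modulo $p$ to the sum of
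$1/j$ over the $j$ such that $jp^{k_p}\in A$, and this sum lies in $E_{m_p}$. Thus $x$ is
admissible, and for $p>\sqrt N$ the multiples of $p$ in $A$ contribute at least $r_p(x)/p$ to $x$.
No $n\leq N$ has two such prime factors, so $x\geq c_N(x)$.

Conversely, let $x$ be admissible. For each $p\leq N$ we construct a set
$A_p\subseteq\{1,\dots,N\}$ of multiples of $pq_p$ such that $q_p(x-H(A_p))$ is $p$-integral. If
$p>\sqrt N$, we take a set of multiples of $p$ with $H(A_p)=r_p(x)/p$.

If $p\leq\sqrt N$, we run through the exponents $i=k_p,k_p-1,\dots$ for which $p^i>\sqrt N$. All
of them are at least $2$. At step $i$ we have a remainder $x'$, equal to $x$ at the start, such
that $p^ix'$ is $p$-integral. Let $I:=\{j\leq N/p^i\colon p\nmid j\}$. The class of $p^ix'$ modulo
$p$ meets $E(I)$: for $i=k_p$ this is admissibility, and for $i<k_p$ it holds because $I$ contains
$1,\dots,p-1$. By Lemma~\ref{lem:cheap}(b), there is $I'\subseteq I$ such that
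\[
H(I')\equiv p^ix'\pmod p,\qquad \frac{H(I')}{p^i}\ll\frac{(\ln N)^4}{p^{i/2}\sqrt N}.
\]
We put the integers $p^ij$ with $j\in I'$ into $A_p$, and replace $x'$ by $x'-H(I')/p^i$. Now
$p^{i-1}x'$ is $p$-integral, and we can go on. Different steps use different integers.

The sum of $p^{-i/2}$ over all the pairs $(p,i)$ used is bounded, because $i=2$ occurs only for
$N^{1/4}<p\leq N^{1/2}$. Since $pq_p>\sqrt N$, the sets $A_p$ are disjoint from each other and from
$S$. Their union $A$ therefore satisfies
\[
H(A)=c_N(x)+O\big((\ln N)^4/\sqrt N\big).
\]
No element of $A\setminus A_p$ is divisible by $pq_p$. So $q_p(x-H(A))$ is $p$-integral for every
prime $p$, that is, $x-H(A)$ is a multiple of $1/Q$. If $C_1$ is large enough, then
$\eta\leq x-H(A)\leq H_N/2$. Moreover,
$H(S)\geq H_{\lfloor\sqrt N\rfloor}+H(S_0)\geq H_N/2+\eta$. Lemma~\ref{lem:smooth} now gives
$x-H(A)\in E(S)$, and hence $x\in E_N$.
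\end{proof}

If $2N/\ln N<p\leq N$, then $m_p<(\ln N)/2$ and $d_{m_p}H_{m_p}\leq N^{1/2+o(1)}<p$. It follows
that
\begin{equation}\label{eq:injective}
\text{the elements of $E_{m_p}$ are pairwise incongruent modulo $p$ when $2N/\ln N<p\leq N$.}
\end{equation}

\begin{lemma}\label{lem:cost}
Uniformly for admissible $x$ and for $K\geq K_N$, we have
\begin{equation}\label{eq:tail}
\sum_{p>\sqrt N,\ m_p\geq K}\frac{r_p(x)}p\ll(\ln K)^4\Big(\frac1K+\frac1{\sqrt K\ln N}\Big).
\end{equation}
Moreover, $c_N(x)\leq(1/2+o(1))\beta_N$ and $H_N-\lambda_N=(1/2+o(1))\beta_N$.
\end{lemma}
\begin{proof}
For each $i\geq0$, the primes $p>\sqrt N$ with $2^iK\leq m_p<2^{i+1}K$ have reciprocal sum
$O(1/\ln N)$. Applying Lemma~\ref{lem:cheap}(a) and summing over $i$, we get~\eqref{eq:tail}. For
$K=K_N$ the bound is $O(1/\ln N)=o(\beta_N)$, and the same argument applies with $\mu(m_p,p)$ in
place of $r_p(x)$.

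Next, for any $K$ with $\ln K\sim\ln_2N$ we have
\begin{equation}\label{eq:head}
\sum_{N/K<p\leq N}\frac{H_{m_p}}p=\sum_{j<K}\frac1j\sum_{N/K<p\leq N/j}\frac1p
=\sum_{j<K}\frac{\ln(K/j)+O(1)}{j\ln N}=\Big(\frac12+o(1)\Big)\beta_N.
\end{equation}
Since $r_p(x)\leq H_{m_p}$, the case $K=K_N$ gives the bound for $c_N(x)$.

The map $r\mapsto H_m-r$ permutes the classes that $E_m$ meets, and sends least elements of classes
to greatest elements. Hence $2\mu(m,p)\leq H_m$, with equality when each class contains only one
element of $E_m$. The inequality and~\eqref{eq:head} with $K=K_N$ give the upper bound for
$H_N-\lambda_N$. The case of equality, \eqref{eq:injective}, and~\eqref{eq:head} with
$K=(\ln N)/2$ give the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The admissible numbers form $P_N/Q$ cosets of $Q^{-1}\Z$, and $c_N$ is constant on each of them. By
Lemmas~\ref{lem:criterion} and~\ref{lem:cost}, the coset of $x$ contains
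\[
Q\Big(\frac{H_N}2-c_N(x)+O\Big(\frac{(\ln N)^4}{\sqrt N}\Big)\Big)
\]
elements of $E_N\cap[0,H_N/2]$. By the Chinese remainder theorem, for each $p\in(\sqrt N,N]$ the
residue of $px$ modulo $p$ takes each of its $\rho(m_p,p)$ possible values on the same number of
cosets. So the average of $c_N$ over the cosets is $(H_N-\lambda_N)/2$. We sum over the cosets and
use $|E_N|=2|E_N\cap[0,H_N/2]|+O(1)$, which holds by symmetry. This proves the formula for $|E_N|$.
The estimate for $\lambda_N$ follows from Lemma~\ref{lem:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By symmetry we may assume that $x\leq H_N/2$, and then the equivalence follows from
Lemmas~\ref{lem:criterion} and~\ref{lem:cost}. Every element of $E_N$ is admissible and every
admissible number in $[1,2)$ lies in $E_N$, which gives the number of fractional parts. To see that
$1/2$ is optimal, consider the admissible number
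\[
x:=\sum_{2N/\ln N<p\leq N}\frac{H_{m_p}}p-\frac1Q.
\]
By~\eqref{eq:head} we have $x\sim\beta_N/2$. By~\eqref{eq:injective} we have $r_p(x)=H_{m_p}$ for
the primes in this sum. Hence $c_N(x)>x$, and $x\notin E_N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
In passing from $N-1$ to $N$, the pair $(k_p,m_p)$ changes, or appears for the first time, only if
$N=mp^k$ is special with this prime $p$. In that case the factor of $P_{N-1}$ at $p$ is
$p^{k-1}\rho(m-1,p)$. This includes the case $m=1$, because $\rho(p-1,p)=p$ and $\rho(0,p)=1$. Thus
$P_N/P_{N-1}=\sigma_N\leq2$. At most one term changes in the sum defining $\lambda_N$, so
$\lambda_N-\lambda_{N-1}\ll\ln N/\sqrt N$. The first claim now follows from
Theorem~\ref{thm:count}.

We have $|E_N|=2|E_{N-1}|$ if and only if there is no $x$ such that $x$ and $x+1/N$ both lie in
$E_{N-1}$. Suppose that $\sigma_N=2$. Then no two elements of $E_{m-1}$ differ by $1/m$ modulo $p$.
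Multiplying by $p^k$ and reducing modulo $p$, we see that there is no such $x$.

Suppose that $\sigma_N<2$. Then $N$ is not a prime power, so $N\mid d_{N-1}$. If $N=mp^k$ is
special, then $m\geq2$ and some two elements of $E_{m-1}$ differ by $1/m$ modulo $p$. So the
conditions of $(N-1)$-admissibility at $p$ for $x$ and for $x+1/N$ can be met together. At every
other prime $\ell\leq N-1$ these two conditions coincide, because the largest power of $\ell$ up to
$N-1$ does not divide $N$. By the Chinese remainder theorem, there is $x\in[1,2)$ such that $x$ and
$x+1/N$ are both $(N-1)$-admissible. By Theorem~\ref{thm:local}, they both lie in $E_{N-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:denom}}

We first need the rough size of $M(X)$. Put
\[
f(N):=\ln|E_N|,\qquad F(x):=\sum_{1\leq j\leq x}\frac{f(j)}{j(j+1)},
\]
and let $\Pi(N)$ be the product of those numbers $\ln_jN$, with $j\geq3$, that are defined and at
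least $1$. The next lemma concerns only the logarithm of $|E_N|$. We claim no novelty for it, and
prove it for completeness.

\begin{lemma}\label{lem:log}
As $N\to\infty$, we have
\begin{equation}\label{eq:log}
f(N)=\sum_{2N/\ln N<p\leq N}f(\lfloor N/p\rfloor)+O\Big(\frac N{\ln N}\Big)
=\frac N{\ln N}\big(F(\ln N)+O(1)\big),
\end{equation}
and $F(\ln N)\asymp\Pi(N)$.
\end{lemma}
\begin{proof}
The primes $p\leq2N/\ln N$ contribute $O(N/\ln N)$ to $\ln P_N$. So the first equality follows from
Theorem~\ref{thm:count} and~\eqref{eq:injective}. For $1\leq j\leq\ln N$, the number of primes with
$\lfloor N/p\rfloor=j$ is
\[
\frac N{j(j+1)\ln N}\Big(1+O\Big(\frac{\ln_2N}{\ln N}\Big)\Big).
\]
Since $f(j)\leq j$, we have $F(\ln N)\ll\ln_2N$ and $F(2x)=F(x)+O(1)$. This gives the second
equality.

The lower bound for $F(\ln N)$ follows from~\eqref{eq:BGMS}, with $k$ the largest integer such that
$\ln_kN\geq3$. For the upper bound, \eqref{eq:log} gives a constant $C_2\geq1$ such that
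$f(j)\leq(F(\ln j)+C_2)j/\ln j$ for all $j\geq2$. Inserting this in the definition of $F$, we get
\[
F(x)+C_2\leq(F(\ln x)+C_2)(\ln_2x+O(1))\qquad\text{for }x\geq e^e.
\]
We iterate this inequality, starting from $x=\ln N$, until the argument drops below $e^e$. The
reciprocals of the factors of $\Pi(N)$ have bounded sum, so we obtain $F(\ln N)\ll\Pi(N)$.
\end{proof}

Since $|E_m|\leq2|E_{m-1}|$, we have $f(M(X))=\ln X+O(1)$. Also $F(x)\to\infty$ and
$F(2x)=F(x)+O(1)$. Hence Lemma~\ref{lem:log} gives $\ln M(X)\sim\ln_2X$ and
\begin{equation}\label{eq:M}
M(X)\sim\frac{\ln X\ln_2X}{F(\ln_2X)}\asymp\frac{\ln X\ln_2X}{\Pi(\ln X)}.
\end{equation}
For the same reason, for each fixed $\kappa>0$ we have
\begin{equation}\label{eq:regular}
f(m)\sim\kappa\ln X\qquad\text{whenever }m\sim\kappa M(X).
\end{equation}

In the next three lemmas $\kappa>1$ is fixed, implied constants may depend on $\kappa$, and $X$
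tends to infinity. We put
\[
m:=\lfloor\kappa M(X)\rfloor,\qquad z:=3\ln X,\qquad \omega:=\frac{z\ln m}m.
\]
By Lemma~\ref{lem:log} and~\eqref{eq:regular} we have $\omega\asymp\Pi(m)$, so that
\begin{equation}\label{eq:omega}
\omega\to\infty,\qquad\omega\ll\ln_2m.
\end{equation}
Let $R$ be the set of integers in $(\sqrt m,m]$ with no prime factor greater than $z$. We write
$\bar n$ for an inverse of $n$ modulo $p$.

\begin{lemma}\label{lem:mixing}
All but $o(X/\ln X)$ primes $p\in(X,2X]$ satisfy
\[
\sum_{n\in R}\Big\|\frac{t\bar n}p\Big\|^2\geq(\ln m)^2\qquad\text{for all integers $t$ with }0<t<p.
\]
\end{lemma}
\begin{proof}
Suppose that the inequality fails for the prime $p$ and the integer $t$. We attach to $p$ a vector
of residues, show that this vector determines $p$, and count the possible vectors.

Choose an integer $T$ with $pT\equiv t\pmod{d_m}$. For $n\leq m$, the integer $(t-pT)/n$ is
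congruent to $t\bar n$ modulo $p$, so $\|T/n\|\leq\|t\bar n/p\|+1/n$. Therefore
$\sum_{n\in R}\|T/n\|^2\ll(\ln m)^2$. We apply Lemma~\ref{lem:inverse} to $T$, with $(m,\sqrt m)$
in place of $(N,y)$. The corresponding set $S_0$ lies in $R$, so $W(T)\ll(\ln m)^2$, and this
forces $\nu=0$. Thus $T\equiv h\pmod{d_{\sqrt m}}$ with $|h|\leq m/10$. Then $W(h)=W(T)$,
and~\eqref{eq:smallt} gives $h^2\ll m(\ln m)^2$.

Put $U:=T-h$ and $u:=t-ph$. We have
\begin{equation}\label{eq:Uu}
d_{\sqrt m}\mid U,\qquad pU\equiv u\pmod{d_m},\qquad p\nmid u,\qquad|u|\leq mX.
\end{equation}
Let $w_0:=m/(\ln m)^2$ and $w_1:=m/(2\ln m)$, so that $\sqrt m<w_0<w_1<z<m$. Then
\begin{equation}\label{eq:energy}
\sum_{n\in R,\ n>w_0}\Big\|\frac Un\Big\|^2\ll(\ln m)^2+\frac{h^2}{w_0}\ll(\ln m)^4.
\end{equation}
For each prime $\ell\in(w_0,z]$, let $j_\ell\in(-\ell/2,\ell/2)$ be the residue of $U$ modulo
$\ell$. Call $\ell$ \emph{regular} if
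\[
\ell\leq w_1\ \text{ and }\ j_\ell=0,\qquad\text{or}\qquad
\ell>w_1\ \text{ and }\ |j_\ell|\leq\sqrt\ell\,(\ln m)^4.
\]

We claim that only $O(m/(\ln m)^4)$ primes are irregular. An irregular $\ell>w_1$ contributes at
least $(\ln m)^8/m$ to~\eqref{eq:energy}, through the term $n=\ell$. This proves the claim for
these primes. Now let $\ell\leq w_1$, so that $\ell k\in R$ for all positive integers
$k\leq2\ln m$. Suppose that $\|U/(\ell k)\|<1/(2k)$ for all these $k$. Then $U$ is congruent modulo
$\ell k$ to an integer of absolute value less than $\ell/2$, which must be $j_\ell$. Since
$k\mid U$ by~\eqref{eq:Uu}, we get $k\mid j_\ell$. Hence $j_\ell$ is divisible by $d_{2\ln m}>m$,
and $j_\ell=0$. Thus each irregular $\ell\leq w_1$ has a multiple that contributes at least
$(4\ln m)^{-2}$ to~\eqref{eq:energy}. Different primes give different multiples, so there are
$O((\ln m)^6)$ such primes. The claim follows.

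Let $\QQ$ be the shortest initial segment of the primes greater than $w_0$ whose product exceeds
$4mX^2$. This set does not depend on $p$. By~\eqref{eq:omega} we have $w_1=o(\ln X)$, so the prime
number theorem shows that $\QQ$ is contained in $(w_0,z]$ and contains all the primes in
$(w_0,w_1]$. The product of its elements is at most $4m^2X^2$.

The vector $(j_\ell)_{\ell\in\QQ}$ determines $p$. Indeed, suppose that a prime $p'$, with
corresponding integer $u'$, gives the same vector. By~\eqref{eq:Uu}, every $\ell\in\QQ$ divides
$up'-u'p$, and $|up'-u'p|\leq4mX^2$. So $up'=u'p$, and $p=p'$ because $p\nmid u$.

It remains to count the vectors. The irregular primes and their residues can be chosen in
$\exp(O(m/(\ln m)^3))$ ways. By~\eqref{eq:omega} we have $|\QQ|\ll m\ln_2m/(\ln m)^2$. Hence the
number of choices for the residues at the regular primes is at most
\[
\prod_{\ell\in\QQ,\ \ell>w_1}3\sqrt\ell\,(\ln m)^4
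\leq2mX\exp\Big(O\Big(\frac{m(\ln_2m)^2}{(\ln m)^2}\Big)\Big)\prod_{w_0<\ell\leq w_1}\ell^{-1/2}.
\]
Altogether there are at most $X\exp(-(1/4+o(1))m/\ln m)$ vectors. This is $o(X/\ln X)$, since
$m\geq\ln X$.
\end{proof}

Let $E':=E(\{n\colon\sqrt m<n\leq m\})$, which is a subset of $E_m$.

\begin{lemma}\label{lem:cover}
For all but $o(X/\ln X)$ primes $p\in(X,2X]$, the set $E'$ meets $(1-o(1))p$ classes modulo $p$,
and it meets all of them if $\kappa>2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:omega},
\[
\sum_{2m/\ln m<\ell\leq z}f(\lfloor m/\ell\rfloor)\leq\sum_{2m/\ln m<\ell\leq z}\frac m\ell
\ll\frac{m\ln\omega}{\ln m}=\frac{z\ln\omega}\omega=o(\ln X).
\]
Together with~\eqref{eq:log} and~\eqref{eq:regular}, this gives
\begin{equation}\label{eq:entropy}
\sum_{z<\ell\leq m}f(\lfloor m/\ell\rfloor)=(\kappa+o(1))\ln X.
\end{equation}
To a set $\LL$ of primes in $(z,m]$ we associate the set $\CC$ of the sums
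$\sum_{\ell\in\LL}r_\ell/\ell$ with $r_\ell\in E_{\lfloor m/\ell\rfloor}$.
By~\eqref{eq:injective}, we can recover $r_\ell$ from such a sum by multiplying by $\ell$ and
reducing modulo $\ell$. Hence $\ln|\CC|=\sum_{\ell\in\LL}f(\lfloor m/\ell\rfloor)$.
By~\eqref{eq:entropy} we can fix $\LL_1$ with $|\CC_1|\geq X$. Each term in~\eqref{eq:entropy} is
at most $\ln m=o(\ln X)$, so if $\kappa>2$ we can fix disjoint sets $\LL_1$ and $\LL_2$ with
$|\CC_1|,|\CC_2|\geq X$.

Let $\CC$ be one of these sets. For a prime $p\in(X,2X]$, put
\[
\widehat\CC(t):=\frac1{|\CC|}\sum_{v\in\CC}\ee\Big(\frac{t\cdot(v\bmod p)}p\Big).
\]
The sum $\sum_{t\bmod p}|\widehat\CC(t)|^2$ is $p$ times the proportion of the pairs
$(v,v')\in\CC^2$ with $v\equiv v'\pmod p$. If $v\neq v'$, then $d_m(v-v')$ is a nonzero integer of
absolute value at most $e^{2m}$, so it has at most $2m/\ln X$ prime factors greater than $X$.
Therefore
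\[
\sum_{X<p\leq2X}\ \sum_{t\bmod p}|\widehat\CC(t)|^2
\leq2X\Big(\frac{\pi(2X)}{|\CC|}+\frac{2m}{\ln X}\Big)\ll\frac{mX}{\ln X}.
\]
It follows that, for all but $O(X/(m\ln X))$ primes $p\in(X,2X]$,
\begin{equation}\label{eq:L2}
\sum_{t\bmod p}|\widehat\CC(t)|^2\leq m^2.
\end{equation}

Let $p$ satisfy the conclusion of Lemma~\ref{lem:mixing}, and also~\eqref{eq:L2} for the sets that
we have fixed. Choose $A\subseteq R$ and $v_i\in\CC_i$ uniformly and independently at random.
By~\eqref{eq:bernoulli} with $\alpha=1/2$, the nontrivial Fourier coefficients of the distribution
of $H(A)$ modulo $p$ have absolute value at most $\delta:=\exp(-2(\ln m)^2)$. No element of $R$ is
divisible by a prime greater than $z$, and no $n\leq m$ is divisible by two such primes. So
$v_1+H(A)\in E'$, and if $\kappa>2$ also $v_1+v_2+H(A)\in E'$.

The squared absolute values of the nontrivial Fourier coefficients of $v_1+H(A)$ have sum at most
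$\delta^2m^2=o(1)$. By Parseval's identity and the Cauchy--Schwarz inequality, this random variable
takes at least $p/(1+o(1))$ values modulo $p$. If $\kappa>2$, the absolute values of the nontrivial
Fourier coefficients of $v_1+v_2+H(A)$ have sum at most
\[
\delta\sum_{t\bmod p}|\widehat{\CC_1}(t)|\,|\widehat{\CC_2}(t)|\leq\delta m^2<1.
\]
By Fourier inversion, every class then has positive probability.
\end{proof}

The fraction $a/p$ may be too small for Theorem~\ref{thm:local} to apply. The next lemma avoids
this difficulty by removing $p$ and rescaling the remainder, in the spirit of~\cite{LiuSawhney}.

\begin{lemma}\label{lem:lift}
Let $p\in(X,2X]$ be a prime and let $a$ be an integer with $0<a<p$. If $a\equiv r\pmod p$ for some
$r\in E'$, then $D(a/p)\leq pm$.
\end{lemma}
\begin{proof}
Integers are $m$-admissible. So if $a\leq H_m-1$, then $a\in E_m$ by Theorem~\ref{thm:local}, and
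$a/p\in E_{pm}$. Otherwise $a-r\geq H_{\lfloor\sqrt m\rfloor}-1\geq(\ln m)/3$. The number
$v:=(a-r)/p$ is then a multiple of $1/d_m$, and $(\ln m)/(3p)\leq v<1$. Put
\[
k:=\Big\lceil\frac1{4v\ln m}\Big\rceil\leq\frac p{(\ln m)^2},\qquad
x:=kv\in\Big[\frac1{4\ln m},2\Big],\qquad N:=\lfloor m(\ln m)^2\rfloor.
\]
We check that $x\in E_N$. Let $\ell\leq N$ be a prime, with $k_\ell$ and $m_\ell$ referring to $N$.
If $\ell^{k_\ell}>m$, then $\ell^{k_\ell}x\equiv0\pmod\ell$. Otherwise
$m_\ell\geq(\ln m)^2/2\geq K_N$, and $E_{m_\ell}$ meets every class modulo $\ell$ by
Lemma~\ref{lem:cheap}(a). Thus $x$ is $N$-admissible. Only the primes of the second kind contribute
to $c_N(x)$, so~\eqref{eq:tail} gives $c_N(x)\ll(\ln_2m)^4/(\ln m)^2$. By
Lemma~\ref{lem:criterion}, we have $x\in E_N$.

Finally, $a/p=r/p+x/k$. The first term is an Egyptian fraction whose denominators are multiples of
$p$ not exceeding $pm$. The second is one whose denominators are at most $kN\leq pm$, and they are
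prime to $p$ because $k<p$ and $N<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denom}]
Let $1\leq j\leq p$. If $D(a/p)<pj$, then multiplying a representation by $p$ shows that $a$ is
congruent modulo $p$ to an element of $E_{j-1}$. This happens for at most $|E_{j-1}|-1$ integers
$a\in(0,p)$. Taking $j=M(p)$, we get the bound $D^*(p)\geq pM(p)$ of Bleicher and Erd\H{o}s. Now
fix $\eps\in(0,1)$ and take $j=\lceil(1-\eps)M(p)\rceil$. By~\eqref{eq:regular}, we get
$D(a/p)\geq(1-\eps)pM(p)$ for all but $p^{1-\eps+o(1)}$ integers $a\in(0,p)$.

For the upper bounds we apply Lemmas~\ref{lem:cover} and~\ref{lem:lift} with $\kappa=1+\eps$ and
with $\kappa=2+\eps$, noting that $M(X)\leq M(p)$. They show that, for all but $o(X/\ln X)$ primes
$p\in(X,2X]$, we have $D(a/p)\leq(1+\eps)pM(p)$ for all but $o(p)$ integers $a\in(0,p)$, and
$D^*(p)\leq(2+\eps)pM(p)$. We obtain $\PP$ by letting $X$ run over the powers of $2$ while $\eps$
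tends to $0$ slowly enough. The last claim follows from~\eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
We may assume that $\eps<1$. By Lemma~\ref{lem:cover}, there is a set $\PP_\eps$ of primes, of
relative density $1$, along which $E_{\lfloor(1+\eps)M(p)\rfloor}$ meets $(1-o(1))p$ classes modulo
$p$. Fix a small $\delta>0$. We discard the fractions $a/b$ for which $a\leq\delta b$ or the
largest prime factor $p$ of $b$ is at most $B^\delta$. For large $B$ there are $O(\delta B^2)$ of
them, by the standard estimate for integers without large prime factors.

Among the remaining denominators, we discard those such that $p\notin\PP_\eps$, those divisible by
a proper prime power greater than $B^{\delta/2}$, and those with a prime factor in $(p/\ln p,p)$.
Their number is
\[
\ll B\sum_{B^\delta<p\leq B,\ p\notin\PP_\eps}\frac1p
+B\sum_{\ell^i>B^{\delta/2},\ i\geq2}\frac1{\ell^i}
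+B\sum_{p>B^\delta}\frac{\ln_2p}{p\ln p}=o(B).
\]
Now $b=pb'$, where every prime power dividing $b'$ is at most $p/\ln p$.

Let $N=pj$, where $j\asymp M(p)$ is an integer. Then $b\mid d_N$, $k_p=1$ and $m_p=j$. For a prime
$\ell\leq N$ other than $p$, either $\ell^{k_\ell}a/b\equiv0\pmod\ell$, or $\ell^{k_\ell}\mid b'$
and $m_\ell\geq j\ln p-1\geq K_N$. In both cases the condition of admissibility at $\ell$ holds, in
the second one by Lemma~\ref{lem:cheap}(a). So Theorem~\ref{thm:local} shows that $D(a/b)\leq pj$
if and only if $a/b'$ is congruent modulo $p$ to an element of $E_j$. For
$j=\lfloor(1+\eps)M(p)\rfloor$ this congruence condition holds for all but $o(b)$ integers
$a\in(0,b)$. For $j=\lceil(1-\eps)M(p)\rceil$ it holds for only $o(b)$ of them,
by~\eqref{eq:regular}. We conclude by letting $\delta$ tend to $0$.
\end{proof}

\section{Computing the main term}\label{sec:computation}

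The numbers $\rho(m,p)$ and $\mu(m,p)$ can be found without listing $E_m$. For $0\leq j<p$ and a
class $a$ modulo $p$, let $g_j(a)$ be the least element of $E_j$ in $a$, with $g_j(a):=\infty$ if
there is none. Then $g_0(0)=0$, $g_0(a)=\infty$ for $a\neq0$, and
\[
g_j(a)=\min\{g_{j-1}(a),\ g_{j-1}(a-\bar\jmath)+1/j\}.
\]
The function $g_m$ is finite on $\rho(m,p)$ classes, and its mean on these classes is $\mu(m,p)$.
Since $pm_p\leq N$, each prime requires $O(N)$ operations, and it is enough to carry $O(\ln N)$
digits. Thus $O(N^2/\ln N)$ operations on numbers of this length give all the factors of $P_N$
exactly, and $\lambda_N$ within $1/N$. By Theorem~\ref{thm:count}, they determine $|E_N|$ with
relative error $O((\ln N)^3/\sqrt N)$. Only $O(N)$ numbers have to be stored.

As an example we take $N=154$, the last case treated in~\cite{BGMS}, where the exact computation
used about 300GB of memory. The local data are in Table~\ref{tab:local}. They give
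\[
P_{154}=2^{44}\cdot863530033766400\approx1.519\cdot10^{28},
\]
and the recursion above gives $\lambda_{154}\approx4.87$. The main term is therefore about
$7.4\cdot10^{28}$, within $4\%$ of the true value $|E_{154}|\approx7.136\cdot10^{28}$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{r|cccccccccccccc}
\toprule
$p$ & 2 & 3 & 5 & 7 & 11 & 13 & 17 & 19 & 23 & 29 & 31--37 & 41--47 & 53--73 & 79--151\\
\midrule
$k_p$ & 7 & 4 & 3 & 2 & 2 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1 & 1\\
$m_p$ & 1 & 1 & 1 & 3 & 1 & 11 & 9 & 8 & 6 & 5 & 4 & 3 & 2 & 1\\
$\rho(m_p,p)$ & 2 & 2 & 2 & 7 & 2 & 13 & 17 & 19 & 23 & 24 & 16 & 8 & 4 & 2\\
\bottomrule
\end{tabular}
\medskip
\caption{The local data for $N=154$.}
\label{tab:local}
\end{table}

\begin{thebibliography}{99}

\bibitem{BGMS}
S.~Bettin, L.~Greni\'e, G.~Molteni, and C.~Sanna, \emph{A lower bound for the number of Egyptian
fractions}, Math. Comp. (2026), doi:10.1090/mcom/4190.

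\bibitem{BE1}
M.~N. Bleicher and P.~Erd\H{o}s, \emph{The number of distinct subsums of $\sum_1^N1/i$}, Math.
Comp. \textbf{29} (1975), 29--42.

\bibitem{BE2}
M.~N. Bleicher and P.~Erd\H{o}s, \emph{Denominators of Egyptian fractions}, J. Number Theory
\textbf{8} (1976), 157--168.

\bibitem{BE3}
M.~N. Bleicher and P.~Erd\H{o}s, \emph{Denominators of Egyptian fractions. II}, Illinois J. Math.
\textbf{20} (1976), 598--613.

\bibitem{Bloom}
T.~F. Bloom, \emph{On a density conjecture about unit fractions}, with an appendix by T.~F. Bloom
and B.~Mehta, J. Eur. Math. Soc. \textbf{27} (2025), 4563--4589.

\bibitem{Problems}
T.~F. Bloom, \emph{Erd\H{o}s problems}, \url{https://www.erdosproblems.com}.

\bibitem{BloomElsholtz}
T.~F. Bloom and C.~Elsholtz, \emph{Egyptian fractions}, arXiv:2210.04496.

\bibitem{Conlon}
D.~Conlon, J.~Fox, X.~He, D.~Mubayi, H.~T. Pham, A.~Suk, and J.~Verstra\"ete, \emph{A question of
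Erd\H{o}s and Graham on Egyptian fractions}, Discrete Anal. 2025:28, 13~pp.

\bibitem{Croot}
E.~S. Croot III, \emph{On some questions of Erd\H{o}s and Graham about Egyptian fractions},
Mathematika \textbf{46} (1999), 359--372.

\bibitem{Croot2}
E.~S. Croot III, \emph{On a coloring conjecture about unit fractions}, Ann. of Math. (2)
\textbf{157} (2003), 545--556.

\bibitem{ErdosGraham}
P.~Erd\H{o}s and R.~L. Graham, \emph{Old and new problems and results in combinatorial number
theory}, Monographies de L'Enseignement Math\'ematique, vol.~28, Geneva, 1980.

\bibitem{LiuSawhney}
Y.~P. Liu and M.~Sawhney, \emph{On further questions regarding unit fractions}, arXiv:2404.07113.

\bibitem{Martin}
G.~Martin, \emph{Dense Egyptian fractions}, Trans. Amer. Math. Soc. \textbf{351} (1999),
3641--3657.

\bibitem{Yokota}
H.~Yokota, \emph{On a problem of Bleicher and Erd\H{o}s}, J. Number Theory \textbf{30} (1988),
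198--207.

\end{thebibliography}

\end{document}
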